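\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}[lemma]{Assumption}

\begin{document}

\title{Dynamic Local Volatility Models:\\ Existence by Pooling}
\author{Claude}
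\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dynamic local volatility model describes an option market by the random evolution of its entire Dupire surface. The Heath-Jarrow-Morton-type consistency conditions for these models are due to Derman and Kani and to Carmona and Nadtochiy. It has remained open whether they can be met for a given initial surface and a given volatility of the surface.

We construct a consistent model, in the probabilistically weak sense and on any finite horizon, for every measurable initial local variance surface with values in a compact interval of $(0,\infty)$. The volatility of the surface has to be Lipschitz in the local variance and to vanish at the ends of the interval. It may depend continuously on the stock price and on the whole surface, involve infinitely many factors with arbitrary correlation to the stock, and be singular at short maturities. The proof treats a local variance as a quotient of two martingales, and uses the fact that this structure survives pooling. We also show that the drift can be necessarily unbounded, even for a flat initial surface.
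\end{abstract}

\section{Introduction}

Trading desks commonly summarize the prices of European options by the local volatility surface of Dupire (1994). The surface is a convenient description of the market, since every bounded positive surface produces prices without static arbitrage. In Dupire's model it never moves. In practice it is recomputed every day, and its changes are a major source of risk.

Market models accept these changes and take the surface itself as the state variable, as Heath, Jarrow and Morton (1992) did with the forward curve. The modeler chooses the initial surface and its volatility, and absence of arbitrage is supposed to dictate the rest. For local volatility this program was proposed by Derman and Kani (1998) and made rigorous by Carmona and Nadtochiy (2009); see also Carmona (2007). Let $v_t(T,x)$ be the local variance at time $t$ for maturity $T$ and log-strike $x$, and let $p_t(T,\cdot)$ be the density of the log-price $X_T$ that is implied by $v_t$. If $dv_t=\alpha_t\,dt+\beta_t\cdot dW_t$, then the drift $\alpha$ and the spot volatility $\sigma$ must satisfy
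\begin{equation}\label{intro}
\alpha_t(T,x)=-\frac{1}{p_t(T,x)}\,\frac{d}{dt}\big[v(T,x),p(T,x)\big]_t,\qquad \sigma_t^2=v_t(t,X_t).
\end{equation}
These conditions characterize consistent models, but they do not produce one. The density is a nonlinear and nonlocal function of the surface, and it collapses to a Dirac mass as $T\downarrow t$. One can compute the surface of a given stochastic volatility model, but then neither $v_0$ nor $\beta$ is an input.

Existence theorems for market models cover a single payoff and all maturities (Brace, Fabbri and Goldys (2007), Schweizer and Wissel (2008a)), a single maturity and all strikes (Schweizer and Wissel (2008b)), and finite grids (Wissel (2007)). For the full surface, existence was obtained by replacing local volatility with a L\'evy code-book, which has a simpler drift condition (Carmona and Nadtochiy (2012), Kallsen and Kr\"uhner (2015)). Recent computational work uses discrete local volatilities (Wiese, Buehler and Horvath (2026)). The overview in Buehler, Horvath, Kratsios and Wiese (2026) notes that Carmona and Nadtochiy (2009) leave general existence unproved, and we know of no later solution. This is the problem that we solve.

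Our approach has a parallel in mortality modeling. Tappe and Weber (2014) study surfaces of forward mortality rates $-\partial_TG_t(T,x)/G_t(T,x)$, indexed by horizon and cohort. They identify the forward survival process $G$ as the pooled description of a large population, and they derive the admissible dynamics of the surface from its martingale property. A local variance has the same form: it is the quotient $m/p$ of the two martingales $m=vp$ and $p$. We regard neighboring points $(T,x)$ as cohorts and pool them. Averages of martingales are martingales, so the pool has a forward rate of its own, with which its members can be compared. This comparison takes the place of all regularity estimates for \eqref{intro}.

\paragraph{Contribution and Outline:}
Section~\ref{sec:def} introduces the models. In Section~\ref{sec:main} we extend the conditions \eqref{intro} to measurable surfaces and state the main result, Theorem~\ref{thm:main}, which provides a consistent model for prescribed $v_0$ and $\beta$. It requires no smallness of $\beta$ or of the horizon, and $\beta$ need not vanish at the short end or in the wings. We do not prove uniqueness, or smoothness of the surfaces.

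Section~\ref{sec:tree} constructs discrete approximations in which $p$ and $m$ are exact martingales. They are in the spirit of the stochastic implied trees of Derman and Kani (1998), and each step solves a system similar to the regime switching calibration problem of Jourdain and Zhou (2020).

Section~\ref{sec:pool} contains the central argument. The martingale property bounds the variance of the rates within a pool by the entropy of the weights, and Dupire's equation bounds that entropy by the variance. Together these bounds show that small pools remain homogeneous. We use compensated compactness (Murat (1978), Tartar (1979)), and we borrow from Lions (1998) the idea of measuring oscillations of a density by $p\log p$.

Section~\ref{sec:ex} gives examples and shows that the drift cannot be locally bounded in general. All proofs are in the Appendix.

\section{Definitions and Elementary Properties}\label{sec:def}

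Interest rates and dividends are zero, and $\PP$ is a pricing measure. We fix a horizon $\bar T$, an initial log-price $x_0$ and bounds $0<a<b$. Points of the surface are denoted by $z=(T,x)$, and we set
\[
D_t:=(t,\bar T)\times\R,\qquad D:=D_0,\qquad \Theta:=\{(t,z):0\le t<\bar T,\ z\in D_t\}.
\]
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$, extending elements of $L^2(D_t)$ by zero. The state space $\V$ consists of the Borel functions $w:D\to[a,b]$, with the topology of local convergence in measure. Let $\TT$ be the set of dyadic multiples of $\bar T$ in $[0,\bar T)$. For $T>0$, let $[T]_j$ be the largest multiple of $2^{-j}\bar T$ strictly below $T$.

The \emph{local volatility model} with surface $w\in\V$, started at time $t$ with law $\mu$, is
\begin{equation}\label{lv}
dY_s=-\tfrac12w(s,Y_s)\,ds+\sqrt{w(s,Y_s)}\,dW^1_s,\qquad Y_t\sim\mu .
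\end{equation}
Its generator is $wA$, where $A:=\frac12(\partial_x^2-\partial_x)$. Let $\W$ be the Hilbert space of functions $u$ with $u,\partial_Tu,\partial_xu,\partial_x^2u\in L^2(D)$ and $u(\bar T,\cdot)=0$. Its elements are bounded and continuous on $\overline D$.

We use two classical facts about dimension one. Equation \eqref{lv} has a weak solution whose law is unique and depends measurably on the starting point (Stroock and Varadhan (1979), Exercises 7.3.3 and 6.7.4, together with Girsanov's theorem). Moreover, $\E\int_t^{\bar T}|f(s,Y_s)|\,ds\le C\|f\|$, and It\^o's formula holds for $u(s,Y_s)$ if $u\in\W$ (Krylov (1980), Sections 2.3 and 2.10).

\begin{lemma}\label{lem:lv}
There is a constant $c=c(a,b,\bar T)$ such that the following holds for all $w\in\V$ and $t<\bar T$.
\begin{enumerate}
\item[(i)] For $f\in L^2(D)$ there is a unique $u=u^{w,f}\in\W$ with $\partial_Tu+wAu=-f$. It satisfies $\|u\|_\W+\sup|u|\le c\|f\|$, and its restriction to $D_t$ depends only on the restrictions of $w$ and $f$. The map $(w,t,x)\mapsto u^{w,f}(t,x)$ is continuous.
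\item[(ii)] The solution of \eqref{lv} has a density $p=\pp[t,\mu,w]\in L^2(D_t)$, in the sense that
\[
\E\int_t^{\bar T}f(T,Y_T)\,dT=\int u^{w,f}(t,\cdot)\,d\mu=\langle p,f\rangle,\qquad f\in L^2(D).
\]
We have $p>0$ almost everywhere on $D_t$, $\|p\|\le c$, and $\|p\one_{\{T\le t+h\}}\|^2\le c\sqrt h$ for $h>0$.
\item[(iii)] Extend $\pp$ linearly to finite measures $\mu$, and let $g\in L^2(D_t)$. The forward equation
\begin{equation}\label{fp}
\int u(t,\cdot)\,d\mu+\langle p,\partial_Tu\rangle+\langle m,Au\rangle=0\qquad\text{for all }u\in\W,
\end{equation}
with $m=wp+g$, has a unique solution $p\in L^2(D_t)$. It equals $\pp[t,\mu,w]+\mathcal R_wg$, where $\mathcal R_w$ is a linear operator of norm at most $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:def}.
\end{proof}

The volatility of the surface is a measurable map $\beta:\Theta\times\R\times\V\times[a,b]\to\ell^2$. In $\beta(t,z,\chi,w,y)$, the variable $\chi$ stands for the current log-price, $w$ for the current surface, and $y$ for its value at $z$. The unit vectors of $\ell^2$ are $e_1,e_2,\dots$

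\begin{definition}\label{def:model}
A \emph{dynamic local volatility model} with initial surface $v_0\in\V$ and volatility $\beta$ consists of
\begin{itemize}
\item a filtered probability space satisfying the usual conditions, with a sequence $W=(W^i)_{i\ge1}$ of independent Wiener processes;
\item a predictable process $\sigma$ with values in $[\sqrt a,\sqrt b]$, which defines the stock price $S=e^X$ by
\begin{equation}\label{spot}
X_t=x_0-\frac12\int_0^t\sigma_s^2\,ds+\int_0^t\sigma_s\,dW^1_s;
\end{equation}
\item fields $v:\Omega\times\Theta\to[a,b]$ and $\alpha:\Omega\times\Theta\to\R$, measurable for the product of the predictable $\sigma$-algebra and $\mathcal B(D)$, such that for almost all $z=(T,x)$, almost surely,
\begin{equation}\label{dyn}
v_t(z)=v_0(z)+\int_0^t\alpha_s(z)\,ds+\int_0^t\beta_s(z)\cdot dW_s,\qquad t\in[0,T).
\end{equation}
\end{itemize}
Here $\beta_t(z):=\beta(t,z,X_t,v_t,v_t(z))$, and $v_t$ is extended by the value $a$ outside $D_t$.

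Let $\Pi_t(T,K)$ be the expectation of $(e^{Y_T}-K)^+$ in the model \eqref{lv} with $w=v_t$ and $\mu=\delta_{X_t}$. The dynamic model is \emph{consistent} if $\Pi(T,K)$ is a martingale on $[0,T]$ for all $T\le\bar T$ and $K>0$.
\end{definition}

Since $\Pi_T(T,K)=(S_T-K)^+$, consistency means that the model \eqref{lv} with the current surface gives the true conditional law of $S_T$ given $\F_t$, for all $t\le T$.

\section{Consistent HJM Type Dynamics}\label{sec:main}

We first record the conditions that consistency imposes. For smooth surfaces they are due to Derman and Kani (1998) and Carmona and Nadtochiy (2009).

\begin{theorem}\label{thm:cond}
In a consistent model, set $p_t:=\pp[t,\delta_{X_t},v_t]$ and $m_t:=v_tp_t$.
\begin{enumerate}
\item[(i)] For almost all $z=(T,x)$, suitable versions of $p(z)$ and $m(z)$ are strictly positive martingales on $[0,T)$.
\item[(ii)] Let $q^i_t(z):=\frac{d}{dt}[p(z),W^i]_t$. Then, almost everywhere on $\Omega\times\Theta$,
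\begin{equation}\label{drift}
\alpha_t(z)=-\beta_t(z)\cdot q_t(z)/p_t(z).
\end{equation}
\item[(iii)] We have $\sigma_T^2=\lim_{j\to\infty}v_{[T]_j}(T,X_T)$ for $d\PP\otimes dT$-almost all $(\omega,T)$.
\item[(iv)] Suppose that $\beta$ is bounded. For $t^*\in\TT$ and $f\in C_c(D_{t^*})$ we have, almost everywhere on $\Omega\times[0,t^*]$,
\begin{equation}\label{closed}
\langle q_t,f\rangle=\sigma_t\,\partial_xu^{v_t,f}(t,X_t)\,e_1+\langle p_t\beta_t,Au^{v_t,f}\rangle .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:cond}.
\end{proof}

Parts (ii) and (iii) are the conditions \eqref{intro}. Part (iv) expresses the drift through the current state and the volatility, so that \eqref{dyn} becomes a closed stochastic evolution equation for the surface. We solve it under the following assumption.

\begin{assumption}\label{ass}
The map $\beta$ is continuous and has the following properties.
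\begin{enumerate}
\item[(i)] It vanishes for $y=a$ and for $y=b$.
\item[(ii)] It is Lipschitz in $y$ with constant $\kappa(T-t)$, where $\kappa:(0,\infty)\to(0,\infty)$ is nonincreasing and $\int_0^{\bar T}\kappa(s)^2\,ds<\infty$.
\item[(iii)] For every $t<\bar T$, compact $U\subset D_t$ and $r>0$, the maps $z\mapsto\beta(s,z,\chi,w,y)$ with $s\le t$, $|\chi|\le r$, $w\in\V$ and $y\in[a,b]$ are equicontinuous on $U$.
\end{enumerate}
\end{assumption}

Conditions (i) and (ii) imply $|\beta|\le b\,\kappa(T-t)$. Condition (iii) is automatic if $\beta$ does not depend on $w$.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds. Then for every $v_0\in\V$ there exists a consistent dynamic local volatility model with initial surface $v_0$ and volatility $\beta$.
\end{theorem}

\begin{proof}
The proof rests on Sections~\ref{sec:tree} and~\ref{sec:pool} and is completed in Appendix~\ref{app:main}.
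\end{proof}

\begin{remark}
Condition (i) cannot be omitted. Let $\beta=\beta(y)$ be Lipschitz and $v_0\equiv a$. In a consistent model, $(v(z)-a)p(z)$ is a nonnegative martingale that starts at zero. Hence $v\equiv a$ and $\beta(a)=0$, and the same argument applies at $b$. For such $\beta$, consistent models therefore exist for all $v_0\in\V$ if and only if $\beta(a)=\beta(b)=0$.
\end{remark}

\section{Consistent Trees}\label{sec:tree}

In this section and the next, Assumption~\ref{ass} is in force. Fix $n\in\mathbb N$. Let $h=\bar T/N$, where $N=N(n)$ is a large power of two, and put $t_k:=kh$. With $\psi(s):=\sgn(s)\min\{\lfloor n|s|\rfloor/n,\,n\}$ we round the noise and the log-price:
\[
\xi_{k+1}:=\sqrt h\,\sum_{i\le n}\psi\Big(\frac{W^i_{t_{k+1}}-W^i_{t_k}}{\sqrt h}\Big)e_i,\qquad
\hat X_k:=\frac{\lfloor nX_{t_k}\rfloor}{n}.
\]
The vector $\xi_{k+1}$ is centered and takes $M$ values, where $M$ depends on $n$ but not on $h$. It satisfies $|\xi_{k+1}|\le\lambda:=n^{3/2}\sqrt h$ and $\E(e\cdot\xi_{k+1})^2\le h|e|^2$ for $e\in\ell^2$. The $\sigma$-algebra $\G_k:=\sigma(\xi_1,\hat X_1,\dots,\xi_k,\hat X_k)$ is generated by a countable partition, and $\E_k$ denotes conditional expectation given $\G_k$.

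We construct $(W,X)$ and $\G_k$-measurable surfaces $v_k$ recursively, starting from $v_0$. On $[t_k,t_{k+1}]$ the process $X$ continues as a weak solution of \eqref{lv} with $w=v_k$. The next surface equals $a$ outside $D_{t_{k+1}}$, and on $D_{t_{k+1}}$ it is
\begin{equation}\label{step}
v_{k+1}:=v_k+\beta_k\cdot(\xi_{k+1}-\eta_k),\qquad
\beta_k(z):=\beta(t_k,z,\hat X_k,v_k,v_k(z))\,\one_{\{T>t_k+1/n\}}.
\end{equation}
The $\G_k$-measurable field $\eta_k$ is still to be chosen. Let $\mu_k$ be the law of $X_{t_k}$ given $\G_k$, and set
\[
p_k:=\pp[t_k,\mu_k,v_k],\qquad m_k:=v_kp_k,\qquad \rho_k:=\lambda^2\,\E_k|p_{k+1}-p_k|\,\one_{D_{t_{k+1}}}.
\]

\begin{proposition}\label{prop:tree}
If $h<1/n$ is sufficiently small, then the fields $\eta_k$ can be chosen such that $v_{k+1}\in\V$ and, almost everywhere on $D_{t_{k+1}}$,
\begin{equation}\label{mart}
\E_k\,p_{k+1}=p_k,\qquad \E_k[p_{k+1}\xi_{k+1}]=p_k\eta_k,\qquad \E_k\,m_{k+1}=m_k .
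\end{equation}
Moreover, for $f\in L^2(D)$, $e\in\ell^2$ and $r>0$,
\begin{gather}
\E_k\int_{t_k}^{\bar T}f(T,X_T)\,dT=\langle p_k,f\rangle,\label{dens}\\
\E_k\big[p_{k+1}(e\cdot(\xi_{k+1}-\eta_k))^2\big]\le\E_k\big[p_{k+1}(e\cdot\xi_{k+1})^2\big]\le|e|^2(hp_k+\rho_k),\label{second}\\
\big(1+\kappa(1/n)^2\big)\sum_k\E\int_{\{|x|\le r\}}\rho_k\,dz\le\frac{C\sqrt r}{n},\label{error}
\end{gather}
where $C$ depends only on $a$, $b$ and $\bar T$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:tree}.
\end{proof}

Since we may argue on each atom of $\G_k$, the function $f$ and the vector $e$ are also allowed to be $\G_k$-measurable.

\section{Pooling}\label{sec:pool}

We now let $n\to\infty$. We write $(W^n,X^n)$ for the processes of the $n$-th tree, and $v^n_t,p^n_t,m^n_t,\beta^n_t$ for $v_k,p_k,m_k,\beta_k$ when $t\in[t_k,t_{k+1})$. Every $t\in\TT$ is a grid point for all large $n$.

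The processes $(W^n,X^n)$ have bounded coefficients, so their laws are tight. The variables $p^n_t$ and $m^n_t$ lie in a fixed ball of $L^2(D)$, which is compact and metrizable in the weak topology. By Skorokhod's representation theorem we may pass to a subsequence and assume that, almost surely,
\begin{equation}\label{weak}
W^{n,i}\to W^i,\ \ X^n\to X\ \text{ uniformly},\qquad p^n_t\rightharpoonup p_t,\ \ m^n_t\rightharpoonup m_t\ \text{ weakly}\qquad(i\ge1,\ t\in\TT).
\end{equation}
All objects of the $n$-th tree are Borel functions of $(W^n,X^n)$, so they carry over to the new probability space.

The measure $\mu_k$ is concentrated within distance $1/n$ of $X^n_{t_k}$. Hence $(p_t,m_t)$ satisfies \eqref{fp} with $\mu=\delta_{X_t}$. As $ap_t\le m_t\le bp_t$, we can write $m_t=v_tp_t$ with $v_t\in\V$, and Lemma~\ref{lem:lv} gives
\begin{equation}\label{limdens}
p_t=\pp[t,\delta_{X_t},v_t]>0\quad\text{almost everywhere on }D_t,\qquad t\in\TT.
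\end{equation}
For $t=0$ we recover the given initial surface.

Weak convergence is not enough to identify the volatility of $v$, because $v^n_t$ might oscillate in $z$. Pooling rules this out. Let $Q\subset D_t$ be a compact rectangle and let $\av$ denote the average over $Q$. For a surface $v\in\V$ with positive weights $p\in L^2(Q)$ and $m=vp$, the \emph{pooled weight} and the \emph{pooled rate} are
\[
p^Q:=\av p,\qquad v^Q:=\frac{\av m}{\av p}.
\]
We measure the heterogeneity of the pool by a variance, an entropy and a covariance:
\[
V(Q):=\av\big[p\,(v-v^Q)^2\big],\qquad H(Q):=\av\Big[p\log\frac{p}{p^Q}\Big],\qquad R(Q):=\av\big[(p-p^Q)(m-v^Qp^Q)\big].
\]
Both $V$ and $H$ are nonnegative. Indices on these quantities refer to the corresponding $(p,v)$.

\begin{lemma}\label{lem:static}
We have $H(Q)\le a^{-2}V(Q)+\big(2R(Q)^+/a\big)^{1/2}$.
\end{lemma}

For the rest of the section, fix $t\in\TT$ and a compact rectangle $U\subset D_t$. Let $\Q_j$ be the subdivision of $U$ into $4^j$ congruent rectangles obtained by repeated halving of both sides. Let $\omega_j(r)$ be the supremum of the oscillations, over members of $\Q_j$, of the maps in Assumption~\ref{ass}(iii). Then $\omega_j(r)$ is bounded uniformly in $j$ and $r$, and $\omega_j(r)\to0$ as $j\to\infty$.

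The forward equation makes the covariance negligible.

\begin{lemma}\label{lem:cov}
We have $\lim_{j}\limsup_n\sum_{Q\in\Q_j}|Q|\,\E\big[(R^n_t(Q)^+)^{1/2}\big]=0$.
\end{lemma}

The martingale property gives a bound in the opposite direction to Lemma~\ref{lem:static}, with an arbitrarily small constant in front of the entropy.

\begin{lemma}\label{lem:dynamic}
For every $\varepsilon>0$ there is a constant $C$ such that for all large $n$, all $j$, all $Q\in\Q_j$ and all $k$ with $t_{k+1}\le t$,
\[
\E_kV_{k+1}(Q)\le(1+Ch)V_k(Q)+\varepsilon\big(\E_kH_{k+1}(Q)-H_k(Q)\big)+C\big(h\,\omega_j(|\hat X_k|)^2p_k^Q+\av\rho_k\big).
\]
Moreover, $\E_kH_{k+1}(Q)\ge H_k(Q)$.
\end{lemma}

The three lemmas lead to the following theorem. It plays the part that the conditional law of large numbers plays in Tappe and Weber (2014): in the limit, the pooled quantities describe the whole population.

\begin{theorem}\label{thm:pool}
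We have
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\sum_{Q\in\Q_j}|Q|\,\E\big[V^n_t(Q)+H^n_t(Q)\big]=0 .
\]
Consequently, $p^n_t\to p_t$ and $v^n_t\to v_t$ in measure on $\Omega\times U$.
\end{theorem}

\begin{proof}[Proofs of Lemmas~\ref{lem:static}--\ref{lem:dynamic} and Theorem~\ref{thm:pool}]
See Appendix~\ref{app:pool}.
\end{proof}

\section{Example: Factor Models and a Flat Initial Surface}\label{sec:ex}

\begin{example}
Let $g:[a,b]\to\R$ be Lipschitz with $g(a)=g(b)=0$. Let $\varphi:[0,\bar T]\times\R\to\ell^2$ be bounded and continuous, and let $\gamma>-\frac12$. Then
\[
\beta(t,z,\chi,w,y)=(T-t)^{\gamma}\,g(y)\,\varphi(T-t,x-\chi)
\]
satisfies Assumption~\ref{ass}. The components of $\varphi$ are factor loadings in time to maturity and log-moneyness, and the first of them determines the correlation with the stock. The choice $g(y)=y$ away from the ends of $[a,b]$ gives lognormal volatility with a floor and a cap. Negative $\gamma$ gives the kernels of rough volatility, for every positive Hurst index $\gamma+\frac12$.
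\end{example}

For $t<T$, let $\PP^z$ be the measure on $\F_t$ with density $p_t(z)/p_0(z)$; these measures were introduced by Derman and Kani (1998). By Girsanov's theorem and \eqref{drift},
\begin{equation}\label{girsanov}
W^z:=W-\int_0^\cdot\frac{q_s(z)}{p_s(z)}\,ds\ \text{ is a Wiener process under }\PP^z,\qquad dv_s(z)=\beta_s(z)\cdot dW^z_s .
\end{equation}

\begin{example}\label{ex:flat}
Let $v_0\equiv y_0\in(a,b)$ and $\beta=g(y)e_1$ with $g(y)=(y-a)(b-y)$. At time zero all options have Black-Scholes prices, and $S$ has lognormal marginals. Nevertheless the surface moves: under $\PP^z$, its value at $z$ solves $dv=g(v)\,dW^{z,1}$.
\end{example}

Even this example has a singular drift.

\begin{proposition}\label{prop:sing}
In every consistent model with the data of Example~\ref{ex:flat}, the following holds with probability at least $\frac14$: the drift $\alpha$ is essentially unbounded on the intersection of $\Theta$ with each neighborhood of $(t,T,x)=(0,0,x_0)$.
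\end{proposition}

\begin{proof}
See Appendix~\ref{app:ex}.
\end{proof}

\begin{remark}
Forward mortality surfaces can be modeled in a Hilbert space whose point evaluations are uniformly bounded on bounded sets, with a drift that is locally bounded in norm. Proposition~\ref{prop:sing} shows that Theorem~\ref{thm:main} would be false for solutions of that kind.
\end{remark}

\appendix

\section{Appendix to Section~\ref{sec:def}: Definitions and Elementary Properties}\label{app:def}

\begin{proof}[Proof of Lemma~\ref{lem:lv}]
(i) Let $u\in\W$ be a solution. Multiplying the equation by $\partial_x^2u$ and integrating over $D_t$ gives
\[
\frac12\int_\R(\partial_xu(t,x))^2\,dx+\frac12\int_{D_t}w\,(\partial_x^2u)^2=\int_{D_t}\Big(\frac12w\,\partial_xu-f\Big)\partial_x^2u .
\]
The inequalities of Young and Gronwall bound $\sup_{s\ge t}\|\partial_xu(s,\cdot)\|_{L^2(\R)}$ and $\|\one_{D_t}\partial_x^2u\|$ by $C\|\one_{D_t}f\|$. The equation then bounds $\partial_Tu$, and integration in $T$ bounds $u$. This proves uniqueness and the statement on restrictions. Existence follows by the method of continuity, starting from $w\equiv a$. The supremum is controlled by
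\begin{equation}\label{agmon}
\sup_x|u(t,x)|^2\le2\,\|u(t,\cdot)\|_{L^2(\R)}\,\|\partial_xu(t,\cdot)\|_{L^2(\R)} .
\end{equation}
Continuity in $w$ follows by dominated convergence from the identity
\begin{equation}\label{resolvent}
u^{w',f}-u^{w,f}=u^{w',\,(w'-w)Au^{w,f}} .
\end{equation}

(ii) The first equality is It\^o's formula. Riesz' theorem provides $p$ and the bound $\|p\|\le c$. If $f$ vanishes for $T>t+h$, then so does $u$. In this case $\|u(t,\cdot)\|_{L^2(\R)}\le\sqrt h\,\|\partial_Tu\|$, and \eqref{agmon} gives $\langle p,f\rangle^2\le C\sqrt h\,\|f\|^2$.

For positivity, note that $Y_s$ has full support for $s>t$. Indeed, fix $y\in\R$. By Girsanov's theorem $Y$ has drift $-\Lambda\sgn(Y-y)$ under an equivalent measure, and for large $\Lambda$ it is then close to $y$ at time $s$ with positive probability. Now let $f$ be the indicator of a bounded Borel subset of $\{p=0\}\cap D_t$. The function $u=u^{w,f}$ is continuous and nonnegative, and $\E\,u(s,Y_s)=\langle p,f\one_{D_s}\rangle=0$ for $s>t$. Thus $u=0$ on $D_t$, and so $f=0$ almost everywhere.

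(iii) Every $u\in\W$ is of the form $u^{w,f}$. Hence \eqref{fp} says that $\langle p,f\rangle=\langle\pp[t,\mu,w],f\rangle+\langle g,Au^{w,f}\rangle$ for all $f$, and the claim follows from (i).
\end{proof}

\section{Appendix to Section~\ref{sec:main}: The Consistency Conditions}\label{app:cond}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Write $\E_t$ for conditional expectation given $\F_t$.

(i) Call prices determine laws, so consistency gives the first of the identities
\begin{equation}\label{two}
\E_t\int_t^{\bar T}f(T,X_T)\,dT=\langle p_t,f\rangle,\qquad
\E_t\int_t^{\bar T}\sigma_T^2f(T,X_T)\,dT=\langle m_t,f\rangle .
\end{equation}
By the Radon-Nikodym theorem, the second holds with some $\tilde m_t\in[ap_t,bp_t]$ in place of $m_t$. Applying It\^o's formula to $X$ and comparing with \eqref{fp} gives $\langle m_t-\tilde m_t,Au\rangle=0$ for all $u\in C_c^\infty(D_t)$. Taking Fourier transforms in $x$ shows that $\tilde m_t=m_t$.

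By the tower property, $p(z)$ and $m(z)$ are martingales on $\TT\cap[0,T)$ for almost all $z$. They are strictly positive by Lemma~\ref{lem:lv}. Their right limits are the required versions.

(ii) For $t^*\in\TT$, the process $(p_t\one_{D_{t^*}})_{t\le t^*}$ is a martingale in $L^2(D)$ of norm at most $c$. Hence $q$ has a jointly measurable predictable version, and
\begin{equation}\label{qbound}
\E\int_0^{t^*}\!\!\int_{D_{t^*}}|q_t(z)|^2\,dz\,dt\le c^2 .
\end{equation}
By the product rule, $m=vp$ is the sum of a local martingale and $\int(p\alpha+\beta\cdot q)\,dt$. The latter process must therefore vanish.

(iii) Let $\mathcal H_j$ be the $\sigma$-algebra on $\Omega\times(0,\bar T]$ generated by $(T,X_T)$ and the sets $\Gamma\times(t,t+2^{-j}\bar T]$, where $t$ is a multiple of $2^{-j}\bar T$ and $\Gamma\in\F_t$. The identities \eqref{two} extend to bounded $\F_t\otimes\mathcal B(D)$-measurable $f$. They show that $v_{[T]_j}(T,X_T)$ is the conditional expectation of $\sigma_T^2$ given $\mathcal H_j$ under the normalized measure $d\PP\otimes dT$. The $\mathcal H_j$ increase to the predictable $\sigma$-algebra, so the martingale convergence theorem applies.

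(iv) Put $u_t:=u^{v_t,f}$. For $s=t+\delta\le t^*$, identity \eqref{resolvent} gives
\begin{equation}\label{incr}
\langle p_s-p_t,f\rangle=\big(u_t(s,X_s)-u_t(t,X_t)\big)+\langle p_s(v_s-v_t),Au_t\rangle .
\end{equation}
Let $\Delta:=W^i_s-W^i_t$. We multiply by $\Delta/\delta$, apply $\E_t$, and let $\delta\to0$ in $L^1(d\PP\otimes dt)$. Recall that $\delta^{-1}\E_t\int_t^sg_r\,dr\to g_t$ in $L^2$ for every adapted, square integrable $g$. Thus the left side tends to $\langle q^i_t,f\rangle$.

The function $\phi=\partial_xu_t$ solves the divergence form equation $\partial_T\phi+\frac12\partial_x\big(v_t(\partial_x\phi-\phi)\big)=-\partial_xf$, and $\|\phi\|\le c\|f\|$. By the De Giorgi-Nash theorem (Ladyzhenskaya, Solonnikov and Ural'tseva (1968), Chapter III, Sections 8 and 10), it is bounded and H\"older continuous on $[0,t^*]\times\R$, uniformly in $v_t\in\V$. Since $u_t(s,X_t)-u_t(t,X_t)$ is $\F_t$-measurable, the first term on the right of \eqref{incr} contributes
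\[
\partial_xu_t(t,X_t)\,\delta^{-1}\E_t[(X_s-X_t)\Delta]+o(1)\ \longrightarrow\ \sigma_t\,\partial_xu_t(t,X_t)\one_{\{i=1\}} .
\]

We split the last term of \eqref{incr} at $T=t+\varepsilon$. On $\{T>t+\varepsilon\}$ we have
\[
\delta^{-1}\E_t[p_s(v_s-v_t)\Delta]=\delta^{-1}\E_t\int_t^s\big(p_r\beta^i_r+v_rq^i_r-v_tq^i_r\big)\,dr\ \longrightarrow\ p_t\beta^i_t
\]
in $L^2$, by \eqref{qbound}. On $\{T\le t+\varepsilon\}$ we use $\E_t[p_s(v_s-v_t)^2]\le C\delta p_t$, which follows from \eqref{girsanov}. By the Cauchy-Schwarz inequality this part is at most
\[
C\delta^{-1/2}\,\|Au_t\|\,\|p_t\one_{\{T\le t+\varepsilon\}}\|^{1/2}\,\|\E_t[p_s\Delta^2]\|^{1/2}\le C\varepsilon^{1/8}.
\]
Letting $\varepsilon\to0$ proves \eqref{closed}.
\end{proof}

\section{Appendix to Section~\ref{sec:tree}: Consistent Trees}\label{app:tree}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Put $\kappa_n:=\kappa(1/n)$. We take $h<1/n$ so small that
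\begin{equation}\label{small}
2\lambda\kappa_n\le1,\qquad 4cb\lambda\kappa_n\sqrt M<1,\qquad (1+\kappa_n^2)\,n^3h^{1/4}\le1/n .
\end{equation}

\emph{Choice of $\eta_k$.} We condition on an atom of $\G_k$ of positive probability. Let $\xi^{(1)},\dots,\xi^{(M)}$ be the values of $\xi_{k+1}$, and let $\nu^i$ be the conditional measure $\PP(X_{t_{k+1}}\in\cdot\,,\ \xi_{k+1}=\xi^{(i)}\,|\,\G_k)$. These measures do not depend on $\eta_k$. For $\pi\in\R^M$ define
\[
\eta(\pi):=\frac{\sum_i|\pi^i|\,\xi^{(i)}}{\sum_i|\pi^i|},\qquad \eta(0):=0,\qquad
g^i(z,\pi):=\pi^i\,\beta_k(z)\cdot\big(\xi^{(i)}-\eta(\pi)\big).
\]
Then $|\eta|\le\lambda$. Writing $|\cdot|_1$ for the $\ell^1$-norm, we have
\[
|\tilde\pi|_1\,|\eta(\tilde\pi)-\eta(\pi)|=\Big|\sum_i(|\tilde\pi^i|-|\pi^i|)\big(\xi^{(i)}-\eta(\pi)\big)\Big|\le2\lambda|\tilde\pi-\pi|_1 .
\]
Hence $g(z,\cdot)$ is Lipschitz with constant $4b\lambda\kappa_n$ for the $\ell^1$-norm, and with constant $4b\lambda\kappa_n\sqrt M$ for the Euclidean norm. By \eqref{small}, the map
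\[
\pi\mapsto\big(\pp[t_{k+1},\nu^i,v_k]+\mathcal R_{v_k}g^i(\cdot,\pi)\big)_{i\le M}
\]
is a contraction of $L^2(D_{t_{k+1}})^M$. Let $\pi$ be its fixed point, and set $\eta_k:=\eta(\pi)$.

We have $|\beta_k|\le\kappa_n\min\{v_k-a,\,b-v_k\}$. So the surfaces $v^{(i)}:=v_k+\beta_k\cdot(\xi^{(i)}-\eta_k)$ take values in $[a,b]$, by \eqref{small}. The function $\pi^i$ solves \eqref{fp} at time $t_{k+1}$ with $\mu=\nu^i$ and $m=v^{(i)}\pi^i$. Lemma~\ref{lem:lv}(iii) and the linearity of $\pp$ in the measure give
\[
\pi^i=\pp[t_{k+1},\nu^i,v^{(i)}]=\E_k\big[p_{k+1}\one_{\{\xi_{k+1}=\xi^{(i)}\}}\big]\ge0 .
\]
Nonnegativity implies $\sum_ig^i(\cdot,\pi)=0$, and therefore $\sum_i\pi^i=\pp[t_{k+1},\sum_i\nu^i,v_k]$. This equals $p_k$ on $D_{t_{k+1}}$, because $X$ follows the surface $v_k$ during $[t_k,t_{k+1}]$. The first two identities in \eqref{mart} follow, and they imply the third by \eqref{step}.

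\emph{The remaining statements.} If $f$ is supported in $(t_l,t_{l+1}]\times\R$, then \eqref{dens} holds for $k=l$ by construction, and for $k<l$ by \eqref{mart}. Summing over $l$ proves \eqref{dens}.

The first inequality in \eqref{second} holds because $\eta_k$ is the mean of $\xi_{k+1}$ under the density $p_{k+1}/p_k$. For the second, write $p_{k+1}=p_k+(p_{k+1}-p_k)$ and recall that $\xi_{k+1}$ is independent of $\G_k$.

For $t_l<T\le t_{l+1}$, the martingale property gives $\sum_{k<l}\E(p_{k+1}(z)-p_k(z))^2\le\E\,p_l(z)^2$. Integrating and using Lemma~\ref{lem:lv}(ii), we obtain
\[
\sum_k\E\|(p_{k+1}-p_k)\one_{D_{t_{k+1}}}\|^2\le Nc\sqrt h .
\]
By the Cauchy-Schwarz inequality, the sum in \eqref{error} is at most
\[
\lambda^2(2r\bar TN)^{1/2}(Nc\sqrt h)^{1/2}=\bar T(2cr\bar T)^{1/2}\,n^3h^{1/4}.
\]
Now \eqref{error} follows from \eqref{small}.
\end{proof}

\section{Appendix to Section~\ref{sec:pool}: Pooling}\label{app:pool}

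\begin{proof}[Proof of Lemma~\ref{lem:static}]
We have
\[
m-v^Qp^Q=v^Q(p-p^Q)+p\,(v-v^Q)=v\,(p-p^Q)+p^Q(v-v^Q).
\]
We use the first form where $p\le p^Q$ and the second elsewhere. This gives
\begin{align*}
(p-p^Q)(m-v^Qp^Q)&\ge a(p-p^Q)^2-|p-p^Q|\,(p\wedge p^Q)\,|v-v^Q|\\
&\ge\frac a2(p-p^Q)^2-\frac{1}{2a}\,p\,p^Q(v-v^Q)^2 .
\end{align*}
Averaging yields $\av(p-p^Q)^2\le a^{-2}p^QV+2R^+/a$. By Jensen's inequality,
\[
H\le p^Q\log\frac{\av p^2}{(p^Q)^2}\le p^Q\log\Big(1+\frac{V}{a^2p^Q}+\frac{2R^+}{a(p^Q)^2}\Big).
\]
It remains to apply $\log(1+r+s)\le r+\sqrt s$, which holds for $r,s\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Fix an outcome for which \eqref{weak} holds, and drop the index $t$. Let $F^n(T,x):=\int_{-\infty}^xp^n(T,y)\,dy\in[0,1]$. For $\varphi\in C_c^\infty(D_t)$, apply It\^o's formula to the function $\int_x^\infty\varphi(T,y)\,dy$ in the model \eqref{lv} that defines $p^n$. This shows that, as distributions on $D_t$,
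\begin{equation}\label{cdf}
\partial_xF^n=p^n,\qquad \partial_TF^n=\tfrac12(\partial_xm^n+m^n).
\end{equation}
Thus $F^n$ is locally bounded in $L^2_TH^1_x$, and $\partial_TF^n$ is bounded in $L^2_TH^{-1}_x$. By the Aubin-Lions lemma, $(F^n)$ is relatively compact in $L^2_{\rm loc}$. Testing \eqref{cdf} with $\varphi F^n$ gives
\begin{equation}\label{energy}
\int\varphi\,p^nm^n=\int\partial_T\varphi\,(F^n)^2+\int(\varphi-\partial_x\varphi)\,m^nF^n .
\end{equation}
Every limit point $F$ satisfies \eqref{cdf}, and hence \eqref{energy}, with $(p,m)$ in place of $(p^n,m^n)$. The right side of \eqref{energy} passes to the limit, so $\int\varphi\,p^nm^n\to\int\varphi\,pm$.

Since $p^nm^n\ge0$, letting $\varphi$ decrease to $\one_Q$ gives $\limsup_n\av(p^nm^n)\le\av(pm)$. As $R=\av(pm)-\av p\,\av m$, we get $\limsup_nR^n(Q)\le R(Q)$. For fixed $Q$, the variables $R^n(Q)^+$ are bounded by $bc^2/|Q|$. By Fatou's lemma, the upper limit in the statement is therefore at most
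\[
\E\sum_{Q\in\Q_j}|Q|\,|R(Q)|^{1/2}\le|U|^{1/2}\,\E\Big[\big(\|p-P_jp\|_{L^2(U)}\,\|m-P_jm\|_{L^2(U)}\big)^{1/2}\Big],
\]
where $P_j$ replaces a function by its averages on the members of $\Q_j$. This tends to zero as $j\to\infty$, by bounded convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dynamic}]
Let $B$ bound both $|\beta|$ and its Lipschitz constant in $y$, for times up to $t$ and $z\in U$. For large $n$ the indicator in \eqref{step} equals one on $U$. We condition on an atom of $\G_k$, and write $\xi=\xi_{k+1}$ and $\omega=\omega_j(|\hat X_k|)$.

Let $P^z$ and $P^Q$ be the probability measures with densities $p_{k+1}(z)/p_k(z)$ and $p^Q_{k+1}/p^Q_k$. Under them $\xi$ has mean $\eta_k(z)$ and, say, $\eta^Q$. Let $\mathcal K(z)\ge0$ be the relative entropy of $P^z$ with respect to $P^Q$. By \eqref{mart},
\begin{equation}\label{chain}
\av[p_k\mathcal K]=\av\E_k\Big[p_{k+1}\Big(\log\frac{p_{k+1}}{p^Q_{k+1}}-\log\frac{p_k}{p^Q_k}\Big)\Big]=\E_kH_{k+1}-H_k .
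\end{equation}
This proves the second assertion.

Fix a point $z_Q\in Q$ and put
\[
\gamma:=\beta(t_k,z_Q,\hat X_k,v_k,v^Q_k),\qquad d:=v_k-v^Q_k,\qquad e:=\beta_k-\gamma,\qquad \theta:=\gamma\cdot(\eta_k-\eta^Q).
\]
Then $|d|\le b$, $|e|\le2B$ and $|e|^2\le2B^2d^2+2\omega^2$. The variable $\hat v:=v^Q_k+\gamma\cdot(\xi-\eta^Q)$ does not depend on $z$, and
\[
v_{k+1}-\hat v=d-\theta+e\cdot(\xi-\eta_k).
\]
The pooled rate minimizes the weighted mean square deviation, so $V_{k+1}\le\av[p_{k+1}(v_{k+1}-\hat v)^2]$. By \eqref{mart} and \eqref{second},
\begin{equation}\label{var1}
\E_kV_{k+1}\le\av\big[p_k(d-\theta)^2\big]+2B^2hV_k+2h\omega^2p^Q_k+4B^2\av\rho_k .
\end{equation}

It remains to estimate $\theta$, which is the difference of the means of $\gamma\cdot\xi$ under $P^z$ and $P^Q$. Let $\tau(z)$ be the sum of the second moments of $\gamma\cdot\xi$ under these two measures. We use the Cauchy-Schwarz inequality and the fact that relative entropy dominates the squared Hellinger distance:
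\[
\theta^2\le\int\big(\sqrt{dP^z}-\sqrt{dP^Q}\big)^2\int(\gamma\cdot\xi)^2\big(\sqrt{dP^z}+\sqrt{dP^Q}\big)^2\le2\,\mathcal K\,\tau .
\]
Since $\tau\le2B^2\lambda^2$, and $\lambda\to0$ by \eqref{small}, we have $\theta^2\le\frac\varepsilon2\mathcal K$ for large $n$. Young's inequality gives $2|d\theta|\le\frac\varepsilon2\mathcal K+\frac4\varepsilon\tau d^2$. Finally, \eqref{second} yields
\[
\tau\le B^2\Big(2h+\frac{\rho_k}{p_k}+\frac{\av\rho_k}{p^Q_k}\Big).
\]
Combining these bounds, we arrive at
\[
\av\big[p_k(d-\theta)^2\big]\le V_k+\varepsilon\av[p_k\mathcal K]+\frac{8B^2}{\varepsilon}\big(hV_k+b^2\av\rho_k\big).
\]
Together with \eqref{chain} and \eqref{var1}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pool}]
For $s\in\TT$ with $s\le t$ put
\[
\mathbf V(s):=\limsup_j\limsup_n\sum_{Q\in\Q_j}|Q|\,\E V^n_s(Q),
\]
and define $\mathbf H(s)$ in the same way. We have $\mathbf V(s)\le b^2\bar T$, because $\int_Up^n_s\le\bar T$. Since $U\subset D_s$, Lemmas~\ref{lem:static} and~\ref{lem:cov} apply at time $s$ and give
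\begin{equation}\label{HV}
\mathbf H(s)\le a^{-2}\,\mathbf V(s).
\end{equation}
At time zero nothing depends on $n$, and
\[
\sum_{Q\in\Q_j}|Q|\,V_0(Q)\le\int_Up_0\,(v_0-P_jv_0)^2\to0 .
\]
Thus $\mathbf V(0)=0$.

We apply Lemma~\ref{lem:dynamic} with $\varepsilon=a^2/4$, take expectations, and iterate between two points $s<s'\le t$ of $\TT$. The entropy increments are nonnegative, and their sum is at most $\E H^n_{s'}(Q)$. After summation over $Q$ with weights $|Q|$, the error terms add up to at most
\[
C\bar T^2\,\E\big[\omega_j(1+\sup|X^n|)^2\big]+C\sum_k\E\int_U\rho_k\,dz .
\]
This vanishes as first $n\to\infty$ and then $j\to\infty$, by the tightness of $X^n$ and \eqref{error}. Therefore
\[
\mathbf V(s')\le e^{C(s'-s)}\Big(\mathbf V(s)+\frac{a^2}4\,\mathbf H(s')\Big).
\]
If $e^{C(s'-s)}\le2$, then \eqref{HV} gives $\mathbf V(s')\le4\mathbf V(s)$. The constant $C$ does not depend on $s$ or $s'$, so finitely many steps lead to $\mathbf V(t)=\mathbf H(t)=0$.

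Pinsker's inequality gives $\av|p-p^Q|\le(2p^QH)^{1/2}$. Moreover,
\[
\av|m-\av m|\le(p^QV)^{1/2}+b\av|p-p^Q| .
\]
Hence $p^n_t-P_jp^n_t$ and $m^n_t-P_jm^n_t$ tend to zero in $L^1(\Omega\times U)$ in the iterated limit. For fixed $j$, \eqref{weak} gives $P_jp^n_t\to P_jp_t$ in this space, and $P_jp_t\to p_t$ as $j\to\infty$. The same holds for $m$. Thus $p^n_t\to p_t$ and $m^n_t\to m_t$ in $L^1(\Omega\times U)$. Since $p_t>0$, the quotients converge in measure.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We work with the limit \eqref{weak}. For $t\in\TT$, let $\F^0_t$ be generated by $W_s,X_s,p_s,m_s$ with $s\in\TT$, $s\le t$. We choose $\F^0_t\otimes\mathcal B(D)$-measurable versions of $p_t$ and $v_t$. Let $\F_t$ be the completion of $\bigcap_{s\in\TT,\,s>t}\F^0_s$ for $t<\bar T$, and let $\F_{\bar T}$ be generated by these $\sigma$-algebras. The increments of $W^n$ after time $t$ are independent of the $n$-th tree up to time $t$. This property passes to the limit, so the $W^i$ are independent Wiener processes for $(\F_t)$.

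\medskip\noindent\emph{Step 1: Conditional densities at dyadic times.}
Let $t\in\TT$. Let $\Phi$ be a bounded continuous function of finitely many of the variables $W^i_s$, $X_s$, $\langle p_s,g\rangle$, $\langle m_s,g\rangle$, where $s\in\TT$, $s\le t$ and $g\in L^2(D)$. For $s=t_l$, replace these variables by the $i$-th coordinate of $\xi_1+\dots+\xi_l$ and by $\hat X_l$, $\langle p^n_s,g\rangle$, $\langle m^n_s,g\rangle$. The result $\Phi^n$ is $\G_k$-measurable, where $t_k=t$.

We have $\Phi^n\to\Phi$ in probability, because $\psi(Z)\to Z$ in $L^2$ for a standard normal variable $Z$. Multiplying \eqref{dens} by $\Phi^n$ and passing to the limit gives
\begin{equation}\label{dyadic}
\E\Big[\int_t^{\bar T}f(T,X_T)\,dT\,\Big|\,\F^0_t\Big]=\langle p_t,f\rangle
\end{equation}
for $f\in C_c(D)$. By a monotone class argument, \eqref{dyadic} holds for all bounded $\F^0_t\otimes\mathcal B(D)$-measurable $f$.

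\medskip\noindent\emph{Step 2: A bound on the drift.}
Fix $t^*\in\TT$ and a compact rectangle $U\subset D_{t^*}$. In this step and the next we work on $\Omega\times U$, under the product $\PP_U$ of $\PP$ and normalized Lebesgue measure. Let $B$ bound $|\beta|$ for times up to $t^*$ and $z\in U$. For $s\le t^*$ we have $v^n_s=v_0+I^n_s+J^n_s$, where
\[
I^n_s:=\sum_{t_{k+1}\le s}\beta_k\cdot\xi_{k+1},\qquad J^n_s:=-\sum_{t_{k+1}\le s}\beta_k\cdot\eta_k .
\]
We claim that $\mathcal E^n:=h^{-1}\sum_{t_{k+1}\le t^*}(\beta_k\cdot\eta_k)^2$ satisfies
\begin{equation}\label{tight}
\lim_{\Lambda\to\infty}\limsup_n\PP_U(\mathcal E^n>\Lambda)=0 .
\end{equation}

By \eqref{mart}, $p_k\,\beta_k\cdot\eta_k=\E_k[(p_{k+1}-p_k)\,\beta_k\cdot\xi_{k+1}]$. The square of this expression is at most $B^2h\,\E_k(p_{k+1}-p_k)^2$. With $\underline p^n:=\min_{t_k\le t^*}p_k$, it follows that
\[
\E\int_U(\underline p^n)^2\,\mathcal E^n\,dz\le B^2c^2 .
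\]
Optional stopping and Markov's inequality give $\PP_U(\underline p^n\le\delta^2)\le\delta+\PP_U(p^n_{t^*}\le\delta)$ for $\delta>0$. By Theorem~\ref{thm:pool} and \eqref{limdens}, $p^n_{t^*}$ converges in measure to a strictly positive limit. This proves \eqref{tight}.

\medskip\noindent\emph{Step 3: The dynamics of the surface.}
For $r\le s\le t^*$ we have
\[
\E(I^n_s-I^n_r)^2\le B^2(s-r+h),\qquad (J^n_s-J^n_r)^2\le(s-r+h)\,\mathcal E^n .
\]
Hence $v^n_s-v^n_{[s]_j}\to0$ in measure, uniformly in $s$, as first $n\to\infty$ and then $j\to\infty$. By Theorem~\ref{thm:pool}, $v^n_{[s]_j}\to v_{[s]_j}$ for each $j$. So the fields $v^n$ and the predictable fields $v_{[\cdot]_j}$ converge in measure on $\Omega\times(0,t^*]\times U$ to a common predictable limit $\tilde v$.

Since $t^*$ and $U$ are arbitrary, $\tilde v$ is defined on $\Omega\times\Theta$, and $v^n_s\to\tilde v_s$ in $\V$, in measure with respect to $d\PP\otimes ds$. Continuity and boundedness of $\beta$ give
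\[
\beta^n_s(z)\to\beta_s(z):=\beta(s,z,X_s,\tilde v_s,\tilde v_s(z))\qquad\text{in }L^2(\Omega\times[0,t^*]\times U;\ell^2).
\]

It\^o's isometry now shows that $I^n_s-\int_0^s\beta^n_r\cdot dW^n_r\to0$ in $L^2(\PP_U)$. Furthermore,
\[
\int_0^s\beta^n_r\cdot dW^n_r\to I_s:=\int_0^s\beta_r\cdot dW_r\qquad\text{in measure}.
\]
To see this, keep finitely many coordinates and replace the integrands by their moving averages over $[r-\delta,r]$. The error is small in $L^2$, uniformly in $n$, because the integrands converge in $L^2$. For the averaged integrands, the claim follows from integration by parts and \eqref{weak}.

Consequently $J^n_s\to J_s:=v_s-v_0-I_s$ in measure for all $s\in\TT\cap[0,t^*]$. Along a subsequence the convergence holds almost everywhere, simultaneously for these $s$. For every partition $(s_i)$ of $[0,t^*]$ by points of $\TT$, we get
\[
\sum_i\frac{(J_{s_{i+1}}-J_{s_i})^2}{s_{i+1}-s_i}\le\liminf_n\mathcal E^n,
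\]
where the lower limit is taken along that subsequence. It is finite almost everywhere, by \eqref{tight} and Fatou's lemma. Thus $J$ extends to an absolutely continuous function with square integrable derivative.

We now define $v_s(z):=\limsup_jv_{[s]_j}(z)$ for all $s\in(0,T)$. This field is predictable. For almost all $(\omega,z)$ it is the continuous extension of the values on $\TT$, so it coincides with $\tilde v$ almost everywhere. Let $\alpha$ be the left derivative of $J$ where it exists, and zero elsewhere. Then \eqref{dyn} holds.

\medskip\noindent\emph{Step 4: The dynamics of the stock.}
The process $X^n$ satisfies \eqref{spot} with $W^{n,1}$ and $(\sigma^n_T)^2=v_l(T,X^n_T)$ for $t_l<T\le t_{l+1}$. For such $T$ and for $i\le l$, \eqref{mart} and \eqref{second} give, at the point $z=(T,x)$,
\[
\E\big[p_l(v_l-v_i)^2\big]=\sum_{i\le k<l}\E\big[p_{k+1}(v_{k+1}-v_k)^2\big]\le b^2p_0\int_0^{T-t_i}\kappa^2+b^2\kappa(1/n)^2\sum_k\E\rho_k .
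\]
Here we used that $\kappa$ is nonincreasing. By \eqref{dens} and \eqref{error}, for every $r>0$,
\begin{equation}\label{spotest}
\limsup_n\E\int_0^{\bar T}\big((\sigma^n_T)^2-v^n_{[T]_j}(T,X^n_T)\big)^2\one_{\{|X^n_T|\le r\}}\,dT\le b^2\bar T\int_0^{2^{-j}\bar T}\kappa^2 .
\end{equation}

Next we show that $v^n_t(T,X^n_T)\to v_t(T,X_T)$ in measure on $\Omega\times(t,\bar T)$, for $t\in\TT$. Let $U\subset D_t$ be a compact rectangle. By \eqref{dens},
\[
\sum_{Q\in\Q_j}\E\int_t^{\bar T}\one_Q(T,X^n_T)\big(v^n_t(T,X^n_T)-v^{n,Q}_t\big)^2\,dT=\sum_{Q\in\Q_j}|Q|\,\E V^n_t(Q).
\]
This vanishes in the iterated limit, by Theorem~\ref{thm:pool}. By \eqref{dyadic}, the same expression for the limiting objects is at most $\E\int_Up_t(v_t-P_jv_t)^2$, which tends to zero as $j\to\infty$. For fixed $Q$ we have $v^{n,Q}_t\to v^Q_t$ almost surely. We also have $\one_Q(T,X^n_T)\to\one_Q(T,X_T)$ almost everywhere, since $(T,X_T)\notin\partial Q$ almost everywhere by \eqref{dyadic}. Letting $U$ exhaust $D_t$ proves the assertion.

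In view of \eqref{spotest}, $(\sigma^n_T)^2$ converges in measure as $n\to\infty$, and its limit $\sigma_T^2$ is also the limit in measure of $v_{[T]_j}(T,X_T)$. In particular, $\sigma$ has a predictable version with values in $[\sqrt a,\sqrt b]$. The stochastic integrals converge as in Step 3, and we obtain \eqref{spot}.

\medskip\noindent\emph{Step 5: Consistency.}
Let $t<\bar T$ and let $f\in L^2(D)$ be bounded. For $s\in\TT$ with $s>t$, \eqref{dyadic} and \eqref{limdens} give
\[
\E\Big[\int_s^{\bar T}f(T,X_T)\,dT\,\Big|\,\F_t\Big]=\E\big[u^{v_s,f}(s,X_s)\,\big|\,\F_t\big].
\]
By Step 3, the map $s\mapsto v_s\in\V$ is almost surely continuous. We let $s\downarrow t$ and use Lemma~\ref{lem:lv}(i) to obtain
\[
\E\Big[\int_t^{\bar T}f(T,X_T)\,dT\,\Big|\,\F_t\Big]=\big\langle\pp[t,\delta_{X_t},v_t],f\big\rangle .
\]
Fix $T\in(t,\bar T]$ and $g\in C_c(\R)$. Take $f(s,x)=\delta^{-1}\one_{[T-\delta,T]}(s)\,g(x)$ and let $\delta\to0$. Since all paths are continuous, the conditional law of $X_T$ given $\F_t$ is the law of $Y_T$ in \eqref{lv} with $w=v_t$ and $\mu=\delta_{X_t}$. Hence $\Pi_t(T,K)=\E[(S_T-K)^+\,|\,\F_t]$. The payoff is integrable because $\sigma$ is bounded, so the model is consistent. \qed

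\section{Appendix to Section~\ref{sec:ex}: The Singular Drift}\label{app:ex}

\begin{proof}[Proof of Proposition~\ref{prop:sing}]
For $\Lambda\in\mathbb N$, let $\Gamma_\Lambda$ be the event that $|\alpha|\le\Lambda$ almost everywhere on the part of $\Theta$ where $T\le1/\Lambda$ and $|x-x_0|\le1/\Lambda$. These events increase, so it suffices to show that $\PP(\Gamma_\Lambda)\le\frac34$.

Let $t\in\TT$ be small and positive. Let $T$ be an independent variable, uniformly distributed on $(t,2t)$, and put $\zeta:=(T,X_T)$. By \eqref{two}, the law of $(\omega,\zeta)$ on $\F_t\otimes\mathcal B(D_t)$ has density $t^{-1}p_t(z)\one_{\{T<2t\}}$ with respect to $d\PP\otimes dz$. Given $\zeta=z$, the law on $\F_t$ is therefore $\PP^z$. By \eqref{girsanov},
\[
Z:=W^1_t-\int_0^t\frac{q^1_s(\zeta)}{p_s(\zeta)}\,ds
\]
is centered normal and independent of $\zeta$. In particular, $\E[\sgn(Z)\sgn(X_T-x_0)]=0$.

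Let $t\to0$. By \eqref{girsanov}, $\sup_{s\le t}|v_s(\zeta)-y_0|\to0$ in probability. By \eqref{drift}, $\alpha=-g(v)\,q^1/p$. The bound that defines $\Gamma_\Lambda$, restricted to times $s\le t$, defines an event in $\F_t$. By absolute continuity, this bound carries over to the point $\zeta$ whenever $\zeta$ lies in the neighborhood concerned. Hence, on $\Gamma_\Lambda$ and outside an event of probability $o(1)$,
\[
|Z-W^1_t|\le2\Lambda t/g(y_0).
\]
Theorem~\ref{thm:cond}(iii), \eqref{two}, \eqref{girsanov} and Fatou's lemma give $\E(\sigma_s^2-y_0)^2\le Cs$ for almost all $s$. Thus $X_T-x_0=\sqrt{y_0}\,W^1_T+o(\sqrt t)$ in probability.

It follows that $\sgn(Z)\sgn(X_T-x_0)=\sgn(W^1_t)\sgn(W^1_T)$ on $\Gamma_\Lambda$, outside an event of probability $o(1)$. The right side has expectation $\frac2\pi\,\E\arcsin\sqrt{t/T}\ge\frac12$, while the left side has expectation zero. Therefore $2(1-\PP(\Gamma_\Lambda))\ge\frac12$.
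\end{proof}

\begin{thebibliography}{99}

\bibitem{BFG} Brace, A., Fabbri, G. and Goldys, B. (2007). An Hilbert space approach for a class of arbitrage free implied volatilities models. arXiv:0712.1343.

\bibitem{BHKW} Buehler, H., Horvath, B., Kratsios, A. and Wiese, M. (2026). DYSANOS: Generative dynamic smooth arbitrage-free non-parametric option surfaces. arXiv:2608.12587.

\bibitem{C} Carmona, R. (2007). HJM: A unified approach to dynamic models for fixed income, credit and equity markets. In \emph{Paris-Princeton Lectures on Mathematical Finance}, Lecture Notes in Mathematics 1919, Springer.

\bibitem{CN09} Carmona, R. and Nadtochiy, S. (2009). Local volatility dynamic models. \emph{Finance and Stochastics} 13, 1--48.

\bibitem{CN12} Carmona, R. and Nadtochiy, S. (2012). Tangent L\'evy market models. \emph{Finance and Stochastics} 16, 63--104.

\bibitem{DK} Derman, E. and Kani, I. (1998). Stochastic implied trees: Arbitrage pricing with stochastic term and strike structure of volatility. \emph{International Journal of Theoretical and Applied Finance} 1, 61--110.

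\bibitem{D} Dupire, B. (1994). Pricing with a smile. \emph{Risk} 7, 18--20.

\bibitem{HJM} Heath, D., Jarrow, R. and Morton, A. (1992). Bond pricing and the term structure of interest rates: A new methodology for contingent claims valuation. \emph{Econometrica} 60, 77--105.

\bibitem{JZ} Jourdain, B. and Zhou, A. (2020). Existence of a calibrated regime switching local volatility model. \emph{Mathematical Finance} 30, 501--546.

\bibitem{KK} Kallsen, J. and Kr\"uhner, P. (2015). On a Heath-Jarrow-Morton approach for stock options. \emph{Finance and Stochastics} 19, 583--615.

\bibitem{K} Krylov, N.\,V. (1980). \emph{Controlled Diffusion Processes}. Springer.

\bibitem{LSU} Ladyzhenskaya, O.\,A., Solonnikov, V.\,A. and Ural'tseva, N.\,N. (1968). \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society.

\bibitem{L} Lions, P.-L. (1998). \emph{Mathematical Topics in Fluid Mechanics, Volume 2: Compressible Models}. Oxford University Press.

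\bibitem{M} Murat, F. (1978). Compacit\'e par compensation. \emph{Annali della Scuola Normale Superiore di Pisa} 5, 489--507.

\bibitem{SWa} Schweizer, M. and Wissel, J. (2008a). Term structures of implied volatilities: Absence of arbitrage and existence results. \emph{Mathematical Finance} 18, 77--114.

\bibitem{SWb} Schweizer, M. and Wissel, J. (2008b). Arbitrage-free market models for option prices: The multi-strike case. \emph{Finance and Stochastics} 12, 469--505.

\bibitem{SV} Stroock, D.\,W. and Varadhan, S.\,R.\,S. (1979). \emph{Multidimensional Diffusion Processes}. Springer.

\bibitem{TW} Tappe, S. and Weber, S. (2014). Stochastic mortality models: An infinite-dimensional approach. \emph{Finance and Stochastics} 18, 209--248. arXiv:1907.05157.

\bibitem{T} Tartar, L. (1979). Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV}, Pitman, 136--212.

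\bibitem{WBH} Wiese, M., Buehler, H. and Horvath, B. (2026). GROMM: Generative risk-neutral option market models. arXiv:2610.16732.

\bibitem{W} Wissel, J. (2007). Arbitrage-free market models for option prices. Working paper, ETH Z\"urich.

\end{thebibliography}

\end{document}
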